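\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\hbox{-}}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim) \emph{#1}\par\medskip}

\title{A short proof of the grid theorem for pinched graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$(c,h)$-pinched} if no vertex lies on $c$ induced cycles of length at least $h+2$ that are otherwise disjoint and joined by no edges. Alecu, Chudnovsky, Hajebi and Spirkl determined the unavoidable induced subgraphs of $(c,h)$-pinched graphs of large treewidth. They are complete graphs, complete bipartite graphs, subdivided walls and their line graphs, and relatives of the Pohoata--Davies graphs called arrays.

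We give a short proof of this theorem for all $c$ and $h$. It rests on a local statement: in a pinched graph with no large complete graph, complete bipartite graph or array, the long induced cycles through any one vertex can all be met by a bounded number of other vertices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
All graphs are finite and simple, and $\N=\{1,2,\ldots\}$. We identify an induced subgraph with its vertex set, and ``$G$ contains $H$'' refers to induced subgraphs. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. Otherwise they \emph{touch}.

By the Grid Theorem of Robertson and Seymour \cite{RS}, large treewidth forces a subdivision of a large wall as a subgraph. For induced subgraphs, more outcomes are needed. The \emph{$t$-basic obstructions} are $K_t$, $K_{t,t}$, the subdivisions of the $t$-by-$t$ wall, and the line graphs of these subdivisions. A graph containing none of them is \emph{$t$-clean}. Korhonen \cite{Korhonen} showed that $t$-clean graphs of bounded degree have bounded treewidth.

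Pohoata \cite{Pohoata} and Davies \cite{Davies} found examples showing that the degree bound cannot be dropped. Take $s$ disjoint paths on $s$ vertices each, and for $1\le i\le s$ add a vertex adjacent to the $i$th vertex of every path. This graph is called $PD_s$, and its \emph{expansions} arise by subdividing edges of the $s$ paths. They are $4$-clean and have treewidth at least $s$.

For $c,h\in\N$, a graph is \emph{$(c,h)$-pinched} if it has no vertex $x$ and induced cycles $C_1,\ldots,C_c$ through $x$, each of length at least $h+2$, such that the sets $C_i\setminus\{x\}$ are pairwise anticomplete. When $h=1$, the examples above complete the list of obstructions.

\begin{theorem}[Alecu, Chudnovsky, Hajebi, Spirkl \cite{XII}]\label{thm:intro}
Let $c,s,t\in\N$. The $t$-clean $(c,1)$-pinched graphs containing no expansion of $PD_s$ have bounded treewidth.
\end{theorem}

The main theorem of \cite{XII}, stated below as Theorem~\ref{thm:main}, extends this to every $h$, with ``arrays'' in place of expansions. Our purpose is to give a simpler proof of that theorem.

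The original proof starts from a theorem of \cite{VII}, which supplies a highly connected set called a strong block. It turns the block into a ``plain constellation'': many pairwise anticomplete paths, and a large stable set whose members have neighbors in all of them. This takes a theorem on short subdivisions \cite{Dvorak,LR}, three lemmas on bundles, polypaths and patches from \cite{IX}, and an analysis of how neighborhoods interlace along a path. The last of these is used again to turn the constellation into an array. Constellations have since been studied in much greater generality \cite{XVI}, but we know of no shorter proof of the pinched theorem. We keep the starting point from \cite{VII}, in a weaker form, and otherwise quote only Ramsey's theorem.

\subsection{Outline}
Fix a vertex $x$ of a pinched graph. In Section~\ref{sec:touch} we find a small set $Z_1$, avoiding $x$, that touches $C\setminus\{x\}$ for every long induced cycle $C$ through $x$. The main new step, in Section~\ref{sec:array}, is to delete $Z_1$ and repeat, obtaining disjoint sets $Z_1,\ldots,Z_m$. Now walk from $x$ along a long cycle that avoids these sets, and stop one vertex before having touched them all. The path traced has neighbors in most of the sets, but is anticomplete to some $Z_i$. Two paths with the same $i$ can touch only near $x$, since otherwise they would form a long cycle missed by $Z_i$. So many cycles give a plain constellation at once, and a greedy choice of intervals makes it an array. Hence, if there is no array, few vertices meet all long induced cycles through $x$. Section~\ref{sec:end} shows that this cannot hold at every vertex of a large block.

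Several ingredients come from earlier work. Lemma~\ref{lem:touch} is a variant of the induced $A$-path theorem of Hickingbotham and Joret \cite{HJ}, with $A$ the neighborhood of $x$. Their paths may have interior vertices in $A$ and ours may not, so we give a full proof. It follows their method of growing a frame by shortest paths while protecting the ends; frames go back to \cite{Simonovits,BHJ}. By applying induction first, we need only a comb in place of their subcubic tree. The passage from a constellation to an array uses the intervals and the two counting arguments of \cite[Section~4]{XII}. Discarding the paths with long gaps first, rather than last, is what removes the interlacing analysis. Finally, the distinction between long and short paths in a block is due to Wei{\ss}auer \cite{Weissauer}, and is also used in \cite{LR,VII,XII}.

\section{Blocks}\label{sec:blocks}

A \emph{path in $G$} is always induced, and its \emph{length} counts its edges. Each path comes with a direction, so it has a first and a last vertex. An \emph{initial segment} is a subpath with the same first vertex. A \emph{$k$-block} in $G$ is a set of at least $k$ vertices in which every two non-adjacent vertices are joined by $k$ pairwise internally disjoint paths in $G$.

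\begin{theorem}[Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl \cite{VII}]\label{thm:block}
For all $k,t\in\N$ there exists $\xi(k,t)\in\N$ such that every $t$-clean graph of treewidth more than $\xi(k,t)$ has a $k$-block.
\end{theorem}

The version in \cite{VII} also makes the paths for different pairs internally disjoint, which we do not need.

Call a graph \emph{$t$-sparse} if it contains neither $K_t$ nor $K_{t,t}$. We record two standard consequences of Ramsey's theorem \cite{Ramsey}; see also \cite{LR}.

\begin{lemma}\label{lem:ramsey}
For all $a,n,t\in\N$ there exist $r=r(t)$ and $\rho=\rho(a,n,t)$ in $\N$ such that the following hold in every $t$-sparse graph.
\begin{enumerate}[\rm (a)]
\item No subgraph, induced or not, is isomorphic to $K_{r,r}$.
\item Among any $\rho$ pairwise disjoint sets of at most $a$ vertices, some $n$ are pairwise anticomplete.
\end{enumerate}
\end{lemma}

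\begin{proof}
For (a), choose $r$ so that any $r$ vertices include a clique or a stable set of size $t$. For (b), number the sets and the vertices within each set. Color a pair of sets $0$ if they are anticomplete. Otherwise, give it a color $(i,j)$ such that the $i$th vertex of the earlier set is adjacent to the $j$th vertex of the later one. For large $\rho$, there are $\max\{n,2r\}$ sets all of whose pairs have the same color, and by (a) this color is $0$.
\end{proof}

\section{Petals and arrays}\label{sec:petals}

Fix $h\in\N$, and let $x$ be a vertex of a graph $G$. A path in $G\setminus\{x\}$ is
\begin{itemize}
\item an \emph{$x$-petal} if it has length at least $h$ and the neighbors of $x$ in it are exactly its two ends;
\item an \emph{$x$-leg} if $x$ has exactly one neighbor in it, namely its first vertex.
\end{itemize}
Thus $G$ is $(c,h)$-pinched if and only if no vertex $x$ has $c$ pairwise anticomplete $x$-petals.

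An \emph{$(s,h)$-array} in $G$ consists of distinct, pairwise non-adjacent vertices $x_1,\ldots,x_s$ and $s$ pairwise anticomplete paths in $G\setminus\{x_1,\ldots,x_s\}$, where each of these paths $L$ satisfies the following.
\begin{enumerate}[label=(A\arabic*), leftmargin=15mm]
\item\label{A1} Every $x_i$ has a neighbor in $L$. For $i<j$, each neighbor of $x_i$ in $L$ lies strictly between the first vertex of $L$ and each neighbor of $x_j$ in $L$.
\item\label{A2} No subpath of $L$ is an $x_i$-petal, for any $i$.
\end{enumerate}
These are the conditions called ``alignment'' and ``$h$-hollow'' in \cite{XII}. Here is the theorem at full strength.

\begin{theorem}[{\cite[Theorem~3.2]{XII}}]\label{thm:main}
For all $c,h,s,t\in\N$ there exists $\tau\in\N$ such that every $t$-clean $(c,h)$-pinched graph of treewidth more than $\tau$ has an $(s,h)$-array.
\end{theorem}

When $h=1$, each $x_i$ has exactly one neighbor in each path. Trimming the paths then gives an expansion of $PD_s$, so Theorem~\ref{thm:intro} follows.

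The \emph{head} of a path is the set of its first $h$ vertices, or the whole path if it has fewer. We will use the next lemma in each of the three remaining sections.

\begin{lemma}\label{lem:legs}
Let $L$ and $M$ be $x$-legs that touch but have anticomplete heads. Then $L$ and $M$ have disjoint initial segments, with adjacent last vertices, whose union is an $x$-petal.
\end{lemma}

\begin{proof}
Choose touching initial segments $L'$ and $M'$ with $|L'|+|M'|$ minimum. Their first vertices differ. So a common vertex would have a predecessor in one of them, and that segment could be stopped at the predecessor. Hence $L'$ and $M'$ are disjoint, and by minimality the only edge between them joins their last vertices. Thus $L'\cup M'$ is a path in which the neighbors of $x$ are exactly the ends. As the heads are anticomplete, one of $L',M'$ has more than $h$ vertices.
\end{proof}

\section{Touching the petals}\label{sec:touch}

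The result of this section needs no sparsity assumption.

\begin{lemma}\label{lem:touch}
Let $c,h\in\N$, and let $x$ be a vertex of a graph $G$ that has no $c$ pairwise anticomplete $x$-petals. Then some set $Z\subseteq V(G)\setminus\{x\}$ with $|Z|\le 16c^2h$ touches every $x$-petal.
\end{lemma}

\begin{proof}
We use induction on $c$, and write ``petal'' for ``$x$-petal.'' If there is no petal, take $Z=\varnothing$; this covers $c=1$. Otherwise let $P=p_1\dd\cdots\dd p_n$ be a shortest petal. The subgraph induced by $x$ and the vertices anticomplete to $P$ has no $c-1$ pairwise anticomplete petals. So there is a set $Z_0\subseteq V(G)\setminus\{x\}$ with $|Z_0|\le16(c-1)^2h$ such that every petal in $G$ touches $P$ or $Z_0$. Put
\[Z_1=Z_0\cup\{p_1,\ldots,p_h,p_n\}.\]

A \emph{tooth} is an $x$-leg, disjoint from $P$ and anticomplete to $Z_1$, in which the last vertex has a neighbor in $P$ and no other vertex does. This last vertex is its \emph{tip}. Its \emph{base} is the shortest subpath of $P$ containing all neighbors of the tip in $P$.

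\sta{\label{st:tooth}Every petal anticomplete to $Z_1$ contains a tooth.}

Such a petal $R$ touches $P$. Its ends are not in $P$, since they are adjacent to $x$ and $p_1,p_n\in Z_1$. Let $Q$ be a shortest subpath of $R$ that starts at either end of $R$ and touches $P$. Then $Q\ne R$, so $Q$ is an $x$-leg, and by minimality it is a tooth. This proves \eqref{st:tooth}.

\sta{\label{st:base}Every base has at most three vertices.}

Suppose that a tooth has tip $q$ and base $p_a\dd\cdots\dd p_b$ with $b\ge a+3$. We have $a>h$, because $q$ is anticomplete to $Z_1$. If $q$ is adjacent to $x$, then $p_1\dd\cdots\dd p_a\dd q$ is a petal. If not, then $p_1\dd\cdots\dd p_a\dd q\dd p_b\dd\cdots\dd p_n$ is a petal. Both paths are shorter than $P$, a contradiction. This proves \eqref{st:base}.
\medskip

For $i=1,\ldots,2c$ in turn, let $Q_i$ be a shortest tooth anticomplete to $Z_i$. Form $Z_{i+1}$ by adding to $Z_i$ the head of $Q_i$, the last two vertices of $Q_i$, and all vertices of $P$ within distance $h$, along $P$, of the base of $Q_i$. By \eqref{st:base}, each step adds at most $3h+5\le8h$ vertices. So for $i\le 2c$ we have
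\[|Z_i|\le16(c-1)^2h+8hi\le16c^2h.\]
If at some step no tooth is anticomplete to $Z_i$, then $Z_i$ touches every petal by \eqref{st:tooth}, and we are done. Assume therefore that $Q_1,\ldots,Q_{2c}$ exist.

\sta{\label{st:anti}The teeth $Q_1,\ldots,Q_{2c}$ are pairwise anticomplete.}

Suppose that $Q_i$ touches $Q_j$, where $i<j$. Since $Q_j$ is anticomplete to the head of $Q_i$, Lemma~\ref{lem:legs} gives initial segments $Q_i'$ and $Q_j'$, with adjacent last vertices, that form a petal. Since $Q_j$ is anticomplete to the last two vertices of $Q_i$, we have $|Q_i'|\le|Q_i|-2$. The petal is anticomplete to $Z_0$, so it touches $P$, and hence $Q_j'$ ends at the tip $q$ of $Q_j$. The choice of $Q_i$ gives $|Q_j|\ge|Q_i|>1$, so $q$ is not adjacent to $x$. Now $Q_i'$ followed by $q$ is a tooth anticomplete to $Z_i$ and shorter than $Q_i$, a contradiction. This proves \eqref{st:anti}.
\medskip

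For $i<j$, both ends of the base of $Q_j$ are at distance more than $h$ along $P$ from the base of $Q_i$, and by \eqref{st:base} they lie on the same side of it. So the bases are pairwise more than $h$ apart, and they avoid $p_1$ and $p_n$. List the teeth in the order of their bases, and pair the first with the second, the third with the fourth, and so on. Each pair, together with the shortest subpath of $P$ joining its two bases, forms a petal. By \eqref{st:anti} and the spacing of the bases, these $c$ petals are pairwise anticomplete, a contradiction.
\end{proof}

\section{Obtaining an array}\label{sec:array}

We now show that, in a sparse graph with no array, ``touches'' can be improved to ``meets.''

\begin{theorem}\label{thm:local}
For all $c,h,s,t\in\N$ there exists $\kappa\in\N$ such that the following holds. Let $G$ be a $t$-sparse $(c,h)$-pinched graph with no $(s,h)$-array, and let $x\in V(G)$. Then some set of at most $\kappa$ vertices of $G\setminus\{x\}$ meets every $x$-petal.
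\end{theorem}

\begin{proof}
With $r=r(t)$ and $\rho$ as in Lemma~\ref{lem:ramsey}, put
\[p=\rho(1,s,t),\qquad m=hr(p+1)+r,\qquad \zeta=16c^2hm,\qquad n=c\zeta+s\zeta^p,\]
and let $\kappa=\zeta+r\zeta^r+hm\rho(h,n,t)$.

For $i=1,\ldots,m$ in turn, let $Z_i$ be given by Lemma~\ref{lem:touch} for $x$ in the graph $G\setminus(Z_1\cup\cdots\cup Z_{i-1})$. These sets are pairwise disjoint, their union $Z$ has at most $\zeta$ vertices, and:

\sta{\label{st:all}Every $x$-petal disjoint from $Z$ touches each of $Z_1,\ldots,Z_m$.}

Let $Y$ be the set of vertices other than $x$ with at least $r$ neighbors in $Z$. By Lemma~\ref{lem:ramsey}(a), any $r$ vertices have fewer than $r$ common neighbors, so $|Y|\le r\zeta^r$. Let $\mathcal P$ be a maximal family of $x$-petals in $G\setminus(Y\cup Z)$ with pairwise disjoint heads. The union of $Y$, $Z$ and these heads meets every $x$-petal. So we are done unless $|\mathcal P|\ge m\rho(h,n,t)$. We assume this and find an array.

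\sta{\label{st:plain}There are $n$ pairwise anticomplete paths in $G\setminus(Y\cup Z)$, each containing neighbors of at least $m-r$ vertices of $Z$.}

For $P\in\mathcal P$, take the shortest initial segment of $P$ that touches all of $Z_1,\ldots,Z_m$, which exists by \eqref{st:all}. Delete its last vertex, and call the result $L_P$. The deleted vertex is not in $Y\cup Z$, so $L_P$ still touches at least $m-r$ of the sets $Z_i$. By minimality, $L_P$ is anticomplete to one of them. Also, $L_P$ is an $x$-leg whose head lies in the head of $P$.

Some $\rho(h,n,t)$ of these legs are anticomplete to the same $Z_i$, and among them some $n$ have pairwise anticomplete heads. If two of these $n$ legs touched, Lemma~\ref{lem:legs} would give an $x$-petal disjoint from $Z$ and anticomplete to $Z_i$, contrary to \eqref{st:all}. This proves \eqref{st:plain}.
\medskip

As $G$ is $(c,h)$-pinched, for each $z\in Z$ fewer than $c$ of these paths contain a $z$-petal. So there is a set $\mathcal L$ of $s\zeta^p$ of them that contain no $z$-petal for any $z\in Z$.

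\sta{\label{st:order}For each $L\in\mathcal L$ there are $z_0,\ldots,z_p\in Z$, each with a neighbor in $L$, such that for $i<j$, all neighbors of $z_i$ in $L$ come strictly before all neighbors of $z_j$.}

For each $z\in Z$ with a neighbor in $L$, let $I_z$ be the subpath of $L$ from the first neighbor of $z$ to the last. If $v\in I_z$, then $z$ is adjacent to $v$ or to one of the next $h-1$ vertices of $L$, because $L$ contains no $z$-petal. Since $L$ avoids $Y$, it follows that each vertex of $L$ lies in $I_z$ for at most $hr$ choices of $z$. Select an interval $I_z$ that ends first, and discard all intervals containing its last vertex. The remaining intervals start after that vertex, and we repeat with them. We began with at least $m-r=hr(p+1)$ intervals, so at least $p+1$ are selected. This proves \eqref{st:order}.
\medskip

There are at most $\zeta^p$ possible sequences $(z_1,\ldots,z_p)$, so some $s$ paths in $\mathcal L$ have the same one. By the choice of $p$, some $s$ of $z_1,\ldots,z_p$ are pairwise non-adjacent. These $s$ vertices and $s$ paths satisfy \ref{A2} by the choice of $\mathcal L$. They satisfy \ref{A1} by \eqref{st:order}, where $z_0$ ensures that none of the $s$ vertices is adjacent to the first vertex of a path. So they form an $(s,h)$-array, a contradiction.
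\end{proof}

\section{The end}\label{sec:end}

It remains to combine Theorems~\ref{thm:block} and~\ref{thm:local}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be as in Theorem~\ref{thm:local}, let $q=\rho(h+1,2,t)$, and let $n=q(h+1)+2$. By Ramsey's theorem, choose $m$ so that every $2$-coloring of the $4$-subsets of an $m$-set has a monochromatic $n$-subset. Put
\[k=m(\kappa+1)+m^2h+q,\qquad \tau=\xi(k,t).\]
Suppose that $G$ is $t$-clean and $(c,h)$-pinched, has treewidth more than $\tau$, and has no $(s,h)$-array. Then $G$ has a $k$-block $B$. Also, for each vertex $x$, Theorem~\ref{thm:local} gives a set $X(x)$ of at most $\kappa$ vertices that avoids $x$ and meets every $x$-petal.

\sta{\label{st:long}No two vertices $x,y$ are joined by $q$ pairwise internally disjoint paths of length more than $h$ in $G\setminus X(x)$.}

Deleting $x$ from such paths leaves $q$ legs whose heads avoid $y$, and so are pairwise disjoint. By the choice of $q$, two of the heads are anticomplete. The two legs share $y$, so Lemma~\ref{lem:legs} gives an $x$-petal disjoint from $X(x)$, a contradiction. This proves \eqref{st:long}.
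\medskip

Greedily choose distinct $v_1,\ldots,v_m\in B$ with $v_j\notin X(v_i)$ whenever $i<j$. Let $W$ be the union of the sets $X(v_i)\cup\{v_i\}$.

\sta{\label{st:short}For $1\le i<j\le m$ there are paths $P_{i,j}$ from $v_i$ to $v_j$, of length at most $h$, whose interiors are pairwise disjoint and avoid $W$.}

We choose the paths one at a time. If $v_i$ and $v_j$ are adjacent, take the edge. Otherwise they are joined by $k$ internally disjoint paths. At most $k-q$ vertices lie in $W$ or in the interiors chosen so far, so $q$ of these paths have no such vertex in their interiors. These $q$ paths avoid $X(v_i)$, and by \eqref{st:long} one of them has length at most $h$. This proves \eqref{st:short}.
\medskip

Color each quadruple $i<j<i'<j'$ according to whether $P_{i,j}$ and $P_{i',j'}$ are anticomplete. Keep a monochromatic set of $n$ indices, and renumber them $1,\ldots,n$ in order. The paths $P_{1,2},P_{3,4},\ldots,P_{2q-1,2q}$ are pairwise disjoint and have at most $h+1$ vertices each, so two of them are anticomplete. Hence $P_{i,j}$ and $P_{i',j'}$ are anticomplete whenever $i<j<i'<j'\le n$.

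Split $\{2,\ldots,n-1\}$ into $q$ intervals of $h+1$ indices. For each interval $\{a,\ldots,a+h\}$, consider the $h+2$ paths
\[P_{1,a},\ P_{a,a+1},\ \ldots,\ P_{a+h-1,a+h},\ P_{a+h,n}.\]
Their union is connected, so it contains a path from $v_1$ to $v_n$. Label each vertex of the union by the position of the first path in the list that contains it. Non-consecutive paths in the list are anticomplete, so the labels of adjacent vertices differ by at most one. Since $v_1$ has label $1$ and $v_n$ has label $h+2$, our path has length more than $h$. The $q$ paths obtained in this way are pairwise internally disjoint and avoid $X(v_1)$. This contradicts \eqref{st:long}, and Theorem~\ref{thm:main} follows.
\end{proof}

\end{document}
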